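# Exponential penalizations of Walsh Brownian motion: arbitrary spinning measures, occupation times and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Najnudel proved that a Walsh Brownian motion with finitely many rays, weighted by an exponential of its endpoint and its local time, has a limit law as the time horizon tends to infinity. We allow an arbitrary spinning measure and add the occupation times of the rays to the weight. In this generality the limit may fail to exist, and we give a necessary and sufficient condition for its existence. When it exists, convergence holds in total variation on every time window $[0,o(t)]$. In the recurrent phase, the distance on $[0,s]$ is at most $2\sqrt{s/t}$, whatever the parameters. For finitely many rays it is $O(\sqrt{s/t})$ in every phase, and this order is optimal. When the free energy is finite and there is no limit, we still identify the penalized law asymptotically in total variation.

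## 1. Introduction and results

### 1.1 The problem and previous work

Let $(E,\mu)$ be a standard Borel probability space. Under $\mathbf W$, let $A=(X,N)$ be a Walsh Brownian motion started at the origin, with spinning measure $\mu$ [1]. Thus $X$ is a reflected Brownian motion, the ray $N$ is constant on each excursion interval of $X$, and given $X$ these rays are independent with law $\mu$.

We work on the canonical space, with filtration $(\mathcal F_s)$. The local time $L$ is normalized so that $X-L$ is a Brownian motion. Functions of $N_t$ are set to $0$ when $X_t=0$.

Let $\gamma\in\mathbb R$ and let $\alpha,v:E\to\mathbb R$ be measurable. Put
$$
\Gamma_t=\exp\Big(\alpha(N_t)X_t+\gamma L_t-\int_0^t v(N_r)\,dr\Big),\qquad Z(t)=\mathbf W[\Gamma_t],\qquad \mathbf Q_t=\frac{\Gamma_t}{Z(t)}\,\mathbf W .
$$
**Throughout, $v$ is bounded below and $\int\sqrt{v_+}\,d\mu<\infty$.** If this integral is infinite, then $\Gamma_t=0$ a.s. by Campbell's theorem, so the second assumption is necessary.

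We say that *the penalization converges* if there is a probability $\mathbf Q_\infty$ such that $\mathbf Q_t(G)\to\mathbf Q_\infty(G)$ for all $s$ and all $G\in\mathcal F_s$. We write
$$\|\mathbf P-\mathbf P'\|_s=\sup_{G\in\mathcal F_s}|\mathbf P(G)-\mathbf P'(G)|,$$
and $\|\nu-\nu'\|$ for the same distance between probabilities on $E$.

The relevant earlier results are the following.

* Najnudel [6, Theorems 1 and 2] proved convergence, and described the limit, for finite $E$ and $v=0$. The time $s$ is fixed and no rate is given. At the end of his Section 4 he proposes studying penalizations by the times spent in the rays. To my knowledge, his is the best previous result for Walsh Brownian motion.
* For linear Brownian motion, Roynette, Vallois and Yor treated exponential weights in the endpoint and the maximum [12]. By Lévy's theorem this is the case of one ray. They also gave expansions in $1/t$, at fixed $s$, for weights depending on the maximum. Their Feynman–Kac penalizations [11] include the time spent on a half-line.
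* Panzo [8] found the scaling limits over the whole horizon for the model of [12]. That question is complementary to ours.
* General frameworks for penalization appear in [7, 14]. Direction-dependent penalizations of planar random walk appear in [3].

The new results here are the exact criterion of Theorem A, the quantitative bounds of Theorem B, and the description in Theorem C. Theorem A covers arbitrary $\mu$ and includes the occupation times. Theorem B strengthens Najnudel's theorem even under his own hypotheses.

### 1.2 Parameters and limit laws

Set
$$b=\tfrac12\alpha_+^2-v,\qquad \beta=\operatorname*{ess\,sup}_{\mu} b .$$
Suppose $\beta<\infty$. After changing $\alpha$ and $v$ on a null set, $b\le\beta$ everywhere. The function $\Psi(\lambda)=\int\sqrt{2(\lambda+v)}\,d\mu$ is continuous on $[\beta,\infty)$ and increases strictly to infinity. Define
$$
\Lambda=\min\{\lambda\ge\beta:\Psi(\lambda)\ge\gamma\},\qquad \kappa=\sqrt{2(\Lambda+v)},
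$$
$$
\delta=\int\kappa\,d\mu-\gamma\ge0,\qquad \eta=\Lambda-b=\tfrac12(\kappa^2-\alpha_+^2)\ge0 .
$$
We have $\delta=0$ exactly when $\gamma\ge\Psi(\beta)$, and we call this the *recurrent phase*. In the *transient phase* $\delta>0$, we have $\Lambda=\beta$ and $\operatorname{ess\,inf}\eta=0$.

Let $\mathbf n$ be the Itô measure of the excursions $w$ of $X$ relative to $L$, and let $\zeta$ be the lifetime. For $k\ge0$, define two measures.

* $\mathbf n_k=e^{-k^2\zeta/2}\mathbf n$ is the excursion measure of reflected Brownian motion with drift $-k$.
* $\mathbf r_k$ is the law of the norm of a three-dimensional Brownian motion started at $0$, with a drift of length $k$ (see [10]).

For a probability $\nu$ on $E$, take a Poisson process of pairs (ray, path) with intensity
$$d\ell\otimes\big[\mu(dm)\,\mathbf n_{\kappa(m)}(dw)+\delta\,\nu(dm)\,\mathbf r_{\kappa(m)}(dw)\big].$$
Concatenate its paths up to and including the first infinite one, and call the resulting law $\mathbf Q^\nu$.

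In words, the process has drift $-\kappa(m)$ on ray $m$ until its local time reaches an independent exponential variable of rate $\delta$. It then chooses a ray $m$ with law $\nu$ and escapes along it with law $\mathbf r_{\kappa(m)}$. If $\delta=0$ there is no escape, and we write $\mathbf Q$.

Put $S_k(x)=\sinh(kx)/k$ and $S_0(x)=x$. Lemma 2 below shows that for $\nu=f\mu$, the density of $\mathbf Q^\nu$ with respect to $\mathbf W$ on $\mathcal F_s$ is
$$
M_s^\nu=e^{\gamma L_s-\Lambda s-\int_0^sv(N_r)dr}\Big(e^{-\kappa(N_s)X_s}+\delta f(N_s)S_{\kappa(N_s)}(X_s)\Big).\tag{1}
$$

Finally, split the set $\{\eta=0\}$ into
$$E_+=\{\alpha=\kappa>0\},\qquad E_0=\{\alpha=\kappa=0\},\qquad E_-=\{\alpha<\kappa=0\}.$$
The contribution of the remaining rays is measured by
$$
R(t)=\int_{\{\eta>0\}}\Big(\alpha_+e^{-\eta t}+\frac{e^{-\kappa^2t/2}}{\sqrt t\,(1+\alpha^2t)}\Big)d\mu .
$$

### 1.3 Results

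**Theorem A (classification).** *Assume $Z(t)<\infty$ for all $t$, which is automatic if $\beta<\infty$. The penalization converges if and only if $\beta<\infty$ and one of the following holds.*

**(a)** *$\delta=0$. The limit is $\mathbf Q$.*

**(b)** *$\delta>0$ and $\mu(E_+)>0$. The limit is $\mathbf Q^\nu$ with $\nu\propto\alpha\mathbf 1_{E_+}\mu$.*

**(c)** *$\delta>0$, $\mu(E_+)=0<\mu(E_0)$, and $R(t)=o(t^{-1/2})$. The limit is $\mathbf Q^\nu$ with $\nu\propto\mathbf 1_{E_0}\mu$.*

**(d)** *$\delta>0$, $\mu(E_+\cup E_0)=0$, $0<\int_{E_-}\alpha^{-2}d\mu<\infty$, and $R(t)=o(t^{-3/2})$. Then $\int(\kappa-\alpha)^{-1}d\mu<\infty$, and the limit is $\mathbf Q^\nu$ with*
$$\nu\propto\Big(\frac1{\alpha^2}+\frac1\delta\int_E\frac{d\mu}{\kappa-\alpha}\Big)\mathbf 1_{E_-}\,\mu .$$

*In all four cases, $\|\mathbf Q_t-\mathbf Q_\infty\|_{s(t)}\to0$ whenever $s(t)=o(t)$. In case (b) this holds even for $s(t)=t$.*

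If $E$ is finite, $R$ vanishes or decays exponentially, so one of (a)–(d) always holds. If also $v=0$, formula (1) reproduces the table of [6, Theorem 1]. Case (a) gives its first and third rows, and cases (b), (c), (d) give its second, fourth and fifth rows.

**Theorem B (rates).**

1. *In case (a), for every choice of $E,\mu,\alpha,v,\gamma$,*
$$\|\mathbf Q_t-\mathbf Q\|_s\le2\sqrt{s/t}\qquad(0<s\le t).$$
2. *If $E$ is finite, then in every case there is a constant $C$, depending on the parameters, such that $\|\mathbf Q_t-\mathbf Q_\infty\|_s\le C\sqrt{s/t}$ for $t\ge1$ and $0<s\le t$.*
3. *There is an example with two rays and $v=0$, in case (a), where $\|\mathbf Q_t-\mathbf Q\|_s\ge c\sqrt{s/t}$ for some $c>0$ and all $t\ge1$, $0<s\le t$.*

So neither the order $\sqrt{s/t}$ nor the window $o(t)$ can be improved in general.

**Theorem C (the whole transient phase).** *Suppose only that $\beta<\infty$ and $\delta>0$. The probabilities $\nu_t\ll\mu$ defined in (16) satisfy, for all $s,\varepsilon>0$,*
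$$\|\mathbf Q_t-\mathbf Q^{\nu_t}\|_s\to0,\qquad \nu_t(b\le\beta-\varepsilon)\to0 .$$
*If $\operatorname{ess\,inf}\kappa>0$, then $\nu_t$ may be replaced by the probability proportional to $\alpha_+e^{tb}\mu$.*

Section 7 gives applications. They include condensation on a ray of measure zero, and an example where even the radial process has no weak limit.

**Method.** We decompose the path at its last zero, as in the renewal approach to pinning models [2, 4]. The partition function need not have regular asymptotics here, so the method of explicit equivalents in [6] does not apply. We use instead the monotonicity of $Z(t)/t$, together with one-sided bounds on the density of $\mathbf Q_t$ whose total mass can be computed.

## 2. Excursion formulas

Except in Section 5.3, we assume $\beta<\infty$. Adding a constant to $v$ does not change $\mathbf Q_t$. **We therefore replace $v$ by $v+\Lambda=\kappa^2/2$**, and define $\Gamma_t$ and $Z$ accordingly. Put
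$$K_t=\exp\Big(\gamma L_t-\tfrac12\int_0^t\kappa(N_r)^2dr\Big),\qquad\text{so that}\qquad \Gamma_t=K_te^{\alpha(N_t)X_t}.$$
We often omit the ray from $\alpha,\kappa,\eta$. Constants $C$ may depend on the parameters. "CM" means completely monotone.

We use the exponential and compensation formulas of excursion theory, and the following standard facts [9, Chapter XII]. The hitting time of $0$ by a Brownian motion started at $x>0$ has density
$$h_x(r)=\frac{x\,e^{-x^2/2r}}{\sqrt{2\pi r^3}},\qquad\text{and}\qquad\int_0^\infty h_x(r)e^{-k^2r/2}dr=e^{-kx}.$$
Under $\mathbf n$, the path is Markov with the transitions of Brownian motion killed at $0$, and
$$\mathbf n(w_r\in dy,\ \zeta>r)=2h_y(r)\,dy,\qquad \mathbf n(\zeta\in dr)=\frac{dr}{\sqrt{2\pi r^3}},\qquad\mathbf n(1-e^{-k^2\zeta/2})=k .$$
For the path up to time $r$, on $\{\zeta>r\}$,
$$
\frac{d\mathbf n_k}{d\mathbf n}=e^{-k^2r/2}e^{-kw_r},\qquad\frac{d\mathbf r_k}{d\mathbf n}=e^{-k^2r/2}S_k(w_r).\tag{2}
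$$
The first identity is the Markov property. For $k=0$, the second is the classical relation between $\mathbf n$ and the Bessel(3) process. For $k>0$, it follows by averaging the Cameron–Martin density over rotations of $\mathbb R^3$.

Define
$$\rho_m(r)=\frac{e^{-\kappa(m)^2r/2}}{\sqrt{2\pi r^3}},\qquad\rho=\int\rho_m\,\mu(dm),\qquad\bar\rho(r)=\int_r^\infty\rho,$$
$$\phi(\lambda)=\int_0^\infty(1-e^{-\lambda r})\rho(r)\,dr=\int\big(\sqrt{\kappa^2+2\lambda}-\kappa\big)d\mu\le\sqrt{2\lambda}.$$

**Lemma 1.** *The function $U(s)=\mathbf W[\int_0^sK_r\,dL_r]$ equals $\int_0^su$, where $u$ is CM with Laplace transform $1/(\delta+\phi)$. For measurable $\Phi\ge0$,*
$$
\mathbf W[K_s\Phi(X_s,N_s)]=\int_0^sdr\,u(s-r)\int\mu(dm)\,e^{-\kappa^2r/2}\int_0^\infty2h_y(r)\Phi(y,m)\,dy.\tag{3}
$$
*If $\delta>0$, then*
$$U(\infty)=1/\delta,\qquad U(s)\le C\sqrt s,\qquad u(t)\le Ct^{-3/2}.\tag{4}$$

*Proof.* Let $\tau$ be the inverse local time. The exponential formula gives $\mathbf W[K_{\tau_\ell}e^{-\lambda\tau_\ell}]=e^{-\ell(\delta+\phi(\lambda))}$. Integrating in $\ell$ shows that $dU$ has Laplace transform $1/(\delta+\phi)$.

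Since $\rho$ is CM, $\delta+\phi$ is a complete Bernstein function. The reciprocal of a nonzero complete Bernstein function is a Stieltjes function [13, Theorem 7.3]. That is, it is a nonnegative constant plus the Laplace transform of a CM function. Here the constant vanishes because $\phi(\infty)=\infty$.

Formula (3) is the compensation formula for the excursion straddling $s$.

Now let $\delta>0$. Letting $\lambda\downarrow0$ gives $U(\infty)=1/\delta$. For $s\le1$, we have $U(s)\le\mathbf W[L_se^{\gamma_+L_s}]\le C\sqrt s$, and for $s\ge1$ we use $U\le1/\delta$. Finally, since $u$ is nonincreasing,
$$\frac{t\,u(t)}e\le\int_0^\infty(1-e^{-r/t})u(r)\,dr=\frac1\delta-\frac1{\delta+\phi(1/t)}\le\frac{\sqrt{2/t}}{\delta^2}.\qquad\square$$

**Lemma 2.** *For $s>0$ and measurable $f\ge0$,*
$$
\mathbf W[K_se^{-\kappa X_s}]=(u*\bar\rho)(s)=1-\delta U(s),\qquad\mathbf W[K_sf(N_s)S_\kappa(X_s)]=U(s)\int f\,d\mu.\tag{5}
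$$
*Formula (1) holds. For probabilities $\nu,\nu'\ll\mu$ and measurable $F\subset E$,*
$$
\mathbf Q^\nu(N_s\in F)-\mathbf Q^{\nu'}(N_s\in F)=\delta U(s)\big(\nu(F)-\nu'(F)\big),\qquad\|\mathbf Q^\nu-\mathbf Q^{\nu'}\|_s=\delta U(s)\|\nu-\nu'\|.\tag{6}
$$

*Proof.* Formulas (2) and (3) give all of (5) except the identity $u*\bar\rho=1-\delta U$. Both sides of that identity have Laplace transform $\phi/(\lambda(\delta+\phi))$. Both are continuous on $(0,\infty)$: for the left side, write it as $s\int_0^1u(s-s\theta)\bar\rho(s\theta)\,d\theta$ and use dominated convergence. Hence they are equal, and $\mathbf W[M_s^\nu]=1$.

By the exponential formula, weighting the excursions up to local time $\ell$ by
$$\exp\Big(\ell\int\kappa\,d\mu-\tfrac12\int_0^{\tau_\ell}\kappa(N_r)^2dr\Big)$$
changes their intensity from $\mu\otimes\mathbf n$ to $\mu(dm)\mathbf n_{\kappa(m)}$. Under $\mathbf Q^\nu$, no infinite path occurs before $\ell$ with probability $e^{-\delta\ell}$. So on $\{\tau_\ell<\infty\}$, the $\mathbf Q^\nu$-law of the path up to $\tau_\ell$ has density $K_{\tau_\ell}$ with respect to its $\mathbf W$-law.

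Apply the compensation formula, under both laws, to the excursion straddling $s$. By (2), an excursion of age $r=s-\tau_\ell$ contributes the further density
$$e^{-\kappa^2r/2}\big(e^{-\kappa w_r}+\delta f(m)S_\kappa(w_r)\big).$$
Thus $\mathbf Q^\nu(G\cap\{X_s>0\})=\mathbf W[M_s^\nu;G]$ for $G\in\mathcal F_s$. Since $\mathbf W[M_s^\nu]=1$, this proves (1). Then (6) follows from (1) and (5). $\square$

Next, define
$$g_m(t)=e^{-\kappa^2t/2}\int_0^\infty2h_y(t)e^{\alpha y}dy,\qquad g=\int g_m\,\mu(dm).$$
From (3) and the identity $e^{\alpha y}=2\sinh(\alpha_+y)+e^{-|\alpha|y}$, we get
$$
Z=u*g,\qquad g_m(t)=2\alpha_+e^{-\eta t}+e^{-\kappa^2t/2}H_{|\alpha|}(t),\tag{7}
$$
where, for $c\ge0$,
$$H_c(t)=\int_0^\infty2h_y(t)e^{-cy}dy=\sqrt{\frac2{\pi t}}\int_0^\infty ze^{-z^2/2-cz\sqrt t}\,dz .$$
These two expressions give the following properties.

* $H_c$ is CM, because $t^{-1/2}$ and $e^{-cz\sqrt t}$ are.
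* $H_c(t)\le H_0(t)=\sqrt{2/(\pi t)}$, and $H_c(t)\asymp t^{-1/2}(1+c^2t)^{-1}$ with absolute constants.
* For $c>0$, $t^{3/2}H_c(t)$ increases to $\sqrt{2/\pi}\,c^{-2}$, with error $O(1/t)$.

Consequently
$$
g_m(t)\le e^{-\eta t}\Big(2\kappa+\sqrt{2/(\pi t)}\Big),\qquad\int_{\{\eta>0\}}g_m(t)\,\mu(dm)\asymp R(t).\tag{8}
$$
In particular, $g$ is CM and integrable near $0$. So $Z$ is finite and positive on $(0,\infty)$, and integrable near $0$. We extend it by $Z=0$ on $(-\infty,0]$.

Splitting the convolution at $t/2$ shows that $Z$ is $C^1$ on $(0,\infty)$, with
$$
Z'(t)=u(t/2)g(t/2)+\int_0^{t/2}\big[u(r)g'(t-r)+g(r)u'(t-r)\big]dr,\tag{9}
$$
$$
U(t)g(t)\le Z(t)\le U(t)g(t/2)+u(t/2)\int_0^tg .\tag{10}
$$
Moreover, $Z(t)/t=\int_0^1u(t-t\theta)g(t\theta)\,d\theta$ is nonincreasing. Hence
$$
Z(t-r)\ge(1-r/t)_+\,Z(t)\qquad(r\ge0).\tag{11}
$$

For $s<t$, the Markov property shows that $\mathbf Q_t$ has density
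$$D_{s,t}=K_s\,Z(X_s,N_s,t-s)/Z(t)$$
on $\mathcal F_s$. Here $Z(x,m,t)$ is the partition function started from $(x,m)$. Decomposing at the first visit to the origin gives
$$
Z(x,m,t)=J_m(x,t)+\int_0^th_x(r)e^{-\kappa^2r/2}Z(t-r)\,dr,\tag{12}
$$
where $J_m(x,t)=e^{-\kappa^2t/2}\int_0^\infty p_t^0(x,y)e^{\alpha y}dy$ and $p^0$ is the heat kernel on $(0,\infty)$ killed at $0$.

**Lemma 3.** *$J_m(x,t)\le g_m(t)S_{\kappa(m)}(x)$.*

*Proof.* Split $e^{\alpha y}$ as in (7). The term $2\sinh(\alpha_+y)$ contributes $2\alpha_+e^{-\eta t}S_{\alpha_+}(x)$, and $S_{\alpha_+}\le S_\kappa$.

For the other term, use $p_t^0(x,y)=\frac2\pi\int_0^\infty e^{-k^2t/2}\sin(kx)\sin(ky)\,dk$. For $c>0$,
$$j(x):=\int_0^\infty p_t^0(x,y)e^{-cy}dy=\frac2\pi\int_0^\infty e^{-k^2t/2}\,\frac{k\sin kx}{k^2+c^2}\,dk\le x\,j'(0),$$
because $\sin kx\le kx$. Since $\partial_xp_t^0(0,y)=2h_y(t)$, we have $j'(0)=H_c(t)$. The bound extends to $c=0$ by monotone convergence. Finally, $x\le S_\kappa(x)$. $\square$

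## 3. The recurrent phase: proof of Theorem B(1)

Let $\delta=0$ and $s<t$; the case $s=t$ is trivial. Let $T$ be the first zero of $X$ after $s$. The density of $\mathbf Q$ on $\mathcal F_s$ is
$$M_s=K_s\int_0^\infty h_{X_s}(r)e^{-\kappa^2r/2}dr .$$
Under $\mathbf Q$, given $\mathcal F_s$, the variable $T-s$ has density $e^{\kappa X_s}h_{X_s}(r)e^{-\kappa^2r/2}$.

Dropping $J$ from (12) and using (11), we obtain
$$D_{s,t}\ge K_s\int_0^\infty h_{X_s}(r)e^{-\kappa^2r/2}\Big(1-\frac{s+r}t\Big)_+dr .$$
Therefore
$$
\|\mathbf Q_t-\mathbf Q\|_s=\mathbf W[(M_s-D_{s,t})_+]\le\mathbf Q\Big[\frac Tt\wedge1\Big]=\frac1t\int_0^t\mathbf Q(T>r)\,dr.\tag{13}
$$
For $r\ge s$, formula (3) and the Markov property of $\mathbf n$ give
$$\mathbf Q(T>r)=\int_0^su(s-y)\,\bar\rho(y+r-s)\,dy .$$
The function
$$\sqrt y\,\bar\rho(y)=\int_1^\infty\frac{d\theta}{\sqrt{2\pi\theta^3}}\int e^{-\kappa^2y\theta/2}d\mu$$
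is nonincreasing. So for $y\le s\le r$,
$$\bar\rho(y+r-s)\le\bar\rho(y)\sqrt{\frac y{y+r-s}}\le\bar\rho(y)\sqrt{\frac sr}.$$
By (5), $u*\bar\rho=1$. Hence $\mathbf Q(T>r)\le\sqrt{s/r}$, a bound that is trivial for $r<s$. Inserting it in (13) gives $2\sqrt{s/t}$. $\square$

## 4. The transient phase: proof of Theorem C

In this section $\delta>0$.

**Lemma 4.** *For every $\varepsilon>0$, $e^{\varepsilon t}Z(t)\to\infty$. Moreover, $Z'(t)/Z(t)\to0$.*

*Proof.* By (7), for every $m$ there is $c_m>0$ such that $g_m(t)\ge c_mt^{-3/2}e^{-\eta(m)t}$ for $t\ge1$. Since $\mu(\eta<\varepsilon)>0$, Fatou's lemma gives $e^{\varepsilon t}g(t)\to\infty$. The first claim follows from (10).

By Bernstein's theorem, a CM function $f$ satisfies $-f'(t)\le\varepsilon f(t)+|f'(1)|e^{-\varepsilon(t-1)}$ for $t\ge1$. Applying this to $u$ and $g$ in (9) gives
$$-Z'(t)\le\varepsilon Z(t)+C_\varepsilon\,te^{-\varepsilon t/2}\qquad(t\ge2).$$
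The last term is $o(Z(t))$ by the first claim. In the other direction, $Z'(t)\le Z(t)/t$ because $Z(t)/t$ is nonincreasing. $\square$

**Lemma 5.** *For all $t>0$,*
$$
\delta Z(t)+\int_0^\infty\rho(r)\big(Z(t)-Z(t-r)\big)dr=g(t).\tag{14}
$$

*Proof.* The Laplace transforms satisfy $(\delta+\phi)\hat Z=\hat g$, and $\bar\rho$ has transform $\phi(\lambda)/\lambda$. Dividing by $\lambda$ and inverting, we find that for almost every $t$,
$$
\delta\int_0^tZ+\int_0^\infty\rho(r)\Big(\int_{t-r}^tZ\Big)dr=\int_0^tg.\tag{15}
$$
The integral in (14) converges absolutely and is continuous on every interval $[t_1,t_2]\subset(0,\infty)$. Indeed, for $r<t_1/2$ we have $|Z(t)-Z(t-r)|\le Cr$. On $r\ge t_1/2$, the function $\rho$ is bounded and integrable, while $Z$ is locally integrable.

By Fubini's theorem, the middle term of (15) is a primitive of the integral in (14). Thus (15) holds for all $t>0$ and can be differentiated. $\square$

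Define
$$
I_t(m)=\int_0^t\rho_m(r)\big(Z(t-r)-Z(t)\big)_+dr,\qquad q_t(m)=g_m(t)+I_t(m),\qquad\nu_t=\frac{q_t\,\mu}{\int q_t\,d\mu}.\tag{16}
$$
By (14),
$$\int q_t\,d\mu=\delta Z(t)+\int_0^\infty\rho(r)\big(Z(t)-Z(t-r)\big)_+dr.$$
Using (11), we conclude that
$$
\int q_t\,d\mu=(\delta+\epsilon_t)Z(t),\qquad0\le\epsilon_t\le\int_0^\infty\frac{(r/t)\wedge1}{\sqrt{2\pi r^3}}\,dr\le\frac2{\sqrt t}.\tag{17}
$$

**Proposition 6.** *For $0<s<t$,*
$$
\|\mathbf Q_t-\mathbf Q^{\nu_{t-s}}\|_s\le\Big(1-\frac{Z(t)}{Z(t-s)}\Big)_++\frac{2U(s)}{\sqrt{t-s}}.\tag{18}
$$

*Proof.* In (12), use $Z(t-r)\le Z(t)+(Z(t-r)-Z(t))_+$. Also use
$$h_x(r)e^{-\kappa^2r/2}\le x\rho_m(r)\le S_\kappa(x)\rho_m(r).$$
Together with Lemma 3, these give
$$Z(x,m,t)\le Z(t)e^{-\kappa x}+q_t(m)S_\kappa(x).$$
Apply this at time $t-s$. With $\theta=Z(t)/Z(t-s)$ and $f=d\nu_{t-s}/d\mu$, formula (17) yields
$$\theta D_{s,t}\le M_s^{\nu_{t-s}}+\epsilon_{t-s}K_sf(N_s)S_\kappa(X_s).$$
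Hence
$$(D_{s,t}-M_s^{\nu_{t-s}})_+\le(1-\theta)_+D_{s,t}+\epsilon_{t-s}K_sf(N_s)S_\kappa(X_s).$$
Take expectations and use (5). $\square$

*Proof of Theorem C.* For fixed $s$, the right side of (18) tends to $0$ by Lemma 4.

Apply (18) with horizon $t+1$ and the two windows $1$ and $s+1$. Both $\mathbf Q^{\nu_t}$ and $\mathbf Q^{\nu_{t-s}}$ are then within $o(1)$ of $\mathbf Q_{t+1}$ on $\mathcal F_1$. By (6), $\|\nu_t-\nu_{t-s}\|\to0$. Therefore $\|\mathbf Q_t-\mathbf Q^{\nu_t}\|_s\to0$.

Next we show that for every $\varepsilon>0$,
$$
\sup\{I_t(m):\kappa(m)^2\ge2\varepsilon\}=o(Z(t)).\tag{19}
$$
Fix $0<\theta<\varepsilon$, and choose $t_0$ with $Z'/Z\ge-\theta$ on $[t_0,\infty)$. For such $m$ and $t\ge t_0+1$,
$$\frac{I_t(m)}{Z(t)}\le\int_0^\infty\frac{e^{-\varepsilon r}(e^{\theta r}-1)}{\sqrt{2\pi r^3}}\,dr+\frac{e^{-\varepsilon(t-t_0)}}{Z(t)}\int_0^{t_0}Z .$$
The second term tends to $0$ by Lemma 4. The first equals $\sqrt{2\varepsilon}-\sqrt{2(\varepsilon-\theta)}$. Letting $\theta\downarrow0$ proves (19).

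On $\{b\le\beta-\varepsilon\}=\{\eta\ge\varepsilon\}$ we have $\kappa^2\ge2\varepsilon$. By (8), (19) and Lemma 4, the integral of $q_t$ over this set is $o(Z(t))$. By (17), its $\nu_t$-measure tends to $0$.

If $\operatorname{ess\,inf}\kappa>0$, then (7), (19) and Lemma 4 give $\int|q_t-2\alpha_+e^{-\eta t}|\,d\mu=o(Z(t))$. With (17), this proves the last assertion. $\square$

## 5. Proof of Theorem A

Case (a) follows from Section 3.

### 5.1 Sufficiency of (b), (c) and (d)

Let $p=0,\frac12,\frac32$ in cases (b), (c), (d) respectively. By (7), (8) and the properties of $H_c$, we have in $L^1(\mu)$
$$
t^pg_m(t)\longrightarrow\begin{cases}2\alpha\mathbf 1_{E_+}&\text{in case (b)},\\ \sqrt{2/\pi}\;\mathbf 1_{E_0}&\text{in case (c)},\\ \sqrt{2/\pi}\;\alpha^{-2}\mathbf 1_{E_-}&\text{in case (d)}.\end{cases}\tag{20}
$$
In case (b) this is dominated convergence. In cases (c) and (d), use dominated convergence on $\{\eta=0\}$ and the hypothesis on $R$ on $\{\eta>0\}$. In particular, $g(t)\asymp t^{-p}$ at infinity.

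A CM function satisfies $|f'(t)|\le2f(t/2)/t$, by convexity. So $g'(t)=O(t^{-p-1})$ and, by (4), $u'(t)=O(t^{-5/2})$. Also $\int_0^tg=O(t^{(1-p)_+})$. Formulas (9) and (10) now give
$$
Z(t)\asymp t^{-p},\qquad|Z'(t)|\le Ct^{-p-1}\qquad(t\ge\tfrac12).\tag{21}
$$
The range $r\le t/2$ therefore contributes at most $Ct^{-p-1}\int_0^tr^{-1/2}dr$ to $I_t(m)$. Thus, uniformly in $m$,
$$
t^pI_t(m)=t^p\int_0^{t/2}\rho_m(t-r)\big(Z(r)-Z(t)\big)_+dr+O(t^{-1/2}).\tag{22}
$$

In cases (b) and (c), the first term on the right is $O(t^p\,t^{-3/2}\,t^{1-p})=O(t^{-1/2})$, uniformly in $m$.

In case (d), $g$ is integrable. Since $\int_0^\infty g_m=2/(\kappa-\alpha)$,
$$\int_0^\infty Z=\frac1\delta\int_0^\infty g=\frac2\delta\int\frac{d\mu}{\kappa-\alpha}<\infty .$$
The first term on the right of (22) is then at most $Ce^{-\kappa^2t/4}$, so it tends boundedly to $0$ on $\{\kappa>0\}$. The set $\{\kappa=0\}$ equals $E_-$ up to a null set. On it, the term is
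$$\frac1{\sqrt{2\pi}}\int_0^{t/2}\Big(1-\frac rt\Big)^{-3/2}\big(Z(r)-Z(t)\big)_+dr=\frac1{\sqrt{2\pi}}\int_0^\infty Z+O(t^{-1/2}).$$
Here we used that $t^{-1}\int_0^{t/2}rZ(r)\,dr$, $tZ(t)$ and $\int_{t/2}^\infty Z$ are all $O(t^{-1/2})$.

Combining this with (20), we see that in each case $t^pq_t$ converges in $L^1(\mu)$ to a positive multiple of the density stated in Theorem A. Hence $\|\nu_t-\nu\|\to0$.

By (6), (18) and (21), for $t\ge1$ and $s\le t/2$,
$$
\|\mathbf Q_t-\mathbf Q^\nu\|_s\le C\,\frac st+\frac{2U(s)}{\sqrt{t-s}}+\delta U(s)\,\|\nu_{t-s}-\nu\|.\tag{23}
$$
Since $U\le1/\delta$, this tends to $0$ whenever $s=o(t)$.

It remains to treat the full horizon in case (b). By (17) and the limit of $q_t$,
$$Z(t)\to z:=\frac2\delta\int_{E_+}\alpha\,d\mu.$$
With $f=d\nu/d\mu$, we have $\delta fS_\kappa(x)=2\mathbf 1_{E_+}\sinh(\alpha x)/z\le e^{\alpha x}/z$. So both densities $\Gamma_t/Z(t)$ and $M_t^\nu$ are at least
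$$\min\big(1,z/Z(t)\big)\,\delta K_tf(N_t)S_\kappa(X_t).$$
By (5), the expectation of this common lower bound is $\min(1,z/Z(t))\,\delta U(t)$, which tends to $1$. Hence $\|\mathbf Q_t-\mathbf Q^\nu\|_t\to0$.

### 5.2 Necessity when $\beta<\infty$

Let $\delta>0$. We assume only that, for one $s>0$, $\mathbf Q_t(N_s\in F)$ converges for every measurable $F\subset E$.

By Theorem C and (6), $\nu_t(F)$ converges for every $F$. The Vitali–Hahn–Saks theorem then shows that along every sequence $t_n\to\infty$, the densities $d\nu_{t_n}/d\mu$ are uniformly integrable.

We know that $\nu_t(\eta\ge\varepsilon)\to0$ for each $\varepsilon>0$, and that $\mu(0<\eta<\varepsilon)\to0$ as $\varepsilon\downarrow0$. Uniform integrability therefore gives $\nu_t(\eta>0)\to0$. Using $g_m(t)\le q_t(m)$, (8) and (17), we obtain
$$
\mu(\eta=0)>0,\qquad R(t)=o(Z(t)).\tag{24}
$$
If $\mu(E_+)>0$, we are in case (b). Otherwise, put $p=\frac12$ if $\mu(E_0)>0$, and $p=\frac32$ if $\mu(E_0)=0$. For almost every $m$, the function $t^pg_m(t)$ is then bounded on $[1,\infty)$.

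We claim that $t^pg(t)$ is also bounded on $[1,\infty)$. Suppose not, and let $t_n$ maximize it on $[1,n]$. Then $t_n\to\infty$ and $B_n:=t_n^pg(t_n)\to\infty$. Moreover, $g(r)\le B_nr^{-p}$ on $[1,t_n]$. By (4) and (10), for large $n$,
$$Z(t_n)\le CB_nt_n^{-p}+Ct_n^{-3/2}\big(1+B_nt_n^{(1-p)_+}\big)\le C'g(t_n).$$
Hence the probability densities
$$f_n(m)=\frac{g_m(t_n)}{g(t_n)}=\frac{t_n^p\,g_m(t_n)}{B_n}$$
are bounded by a constant times $d\nu_{t_n}/d\mu$, and so are uniformly integrable. But they tend to $0$ almost everywhere. This contradiction proves the claim.

Now (10) gives $Z(t)=O(t^{-p})$, so $R(t)=o(t^{-p})$ by (24). If $p=\frac12$, this is case (c).

If $p=\frac32$, then $\mu(E_-)>0$ by (24). Monotone convergence gives
$$\sqrt{2/\pi}\int_{E_-}\alpha^{-2}d\mu\le\sup_{t\ge1}t^{3/2}g(t)<\infty .$$
This is case (d).

### 5.3 No convergence when $\beta=\infty$

Add a constant to $v$ so that $v\ge0$ and $\delta:=\int\sqrt{2v}\,d\mu-\gamma>0$. Put $\kappa=\sqrt{2v}$ and $\eta=(\kappa^2-\alpha_+^2)/2$. Now $\operatorname{ess\,inf}\eta=-\infty$. Lemma 1 and formulas (7) and (12) did not use $\eta\ge0$, so they remain valid.

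Let $g_*(t)=\int_{\{\eta<0\}}2\alpha_+e^{-\eta t}d\mu$. This function is increasing, and
$$g_*\le g\le g_*+C(1+t^{-1/2}).$$
By (4), $u$ is integrable and $u(t)\le U(t)/t\le Ct^{-1/2}$. Consequently, for $0<s<t$,
$$U(s/2)\,g_*(t-s/2)\le Z(t)\le g_*(t)/\delta+C .$$
In particular, $g_*$ is finite. It is a positive mixture of exponentials with unbounded rates. So it grows faster than every exponential, and $g_*(t-s)/g_*(t-s/2)\to0$.

For each $a>0$, (12) now gives
$$\mathbf Q_t(\alpha(N_s)\le a)\le\frac{\mathbf W\big[K_s\big(e^{aX_s+a^2t/2}+g_*(t-s)/\delta+C\big)\big]}{U(s/2)\,g_*(t-s/2)}\longrightarrow0 .$$
These events increase to the whole space as $a\to\infty$, so no limiting probability exists. This completes the proof of Theorem A. $\square$

## 6. Proof of Theorem B(2) and B(3)

**Part (2).** By part (1), we may assume $\delta>0$. Discard the rays of measure zero.

Since $E$ is finite, the rays with $\eta>0$ contribute exponentially small terms to (20). The properties of $H_c$ then show that (20) holds with error $O(t^{-1/2})$. The estimates following (22) give the same error for $t^pI_t$. Thus $\|\nu_t-\nu\|\le Ct^{-1/2}$.

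Insert this and $U(s)\le C\sqrt s$ in (23). This proves the bound for $s\le t/2$. For $s>t/2$ it is trivial once $C\ge\sqrt2$.

**Part (3).** Take $E=\{1,2\}$ with uniform $\mu$, and $v=0$, $\gamma=0$, $\alpha(1)=0$, $\alpha(2)=-1$. Then $\kappa=0$, $\delta=0$, $\mathbf Q=\mathbf W$, $u(r)=(2\pi r)^{-1/2}$ and $Z\le1$.

Let $G$ be the event that $X$ has no zero in $[s,t]$. On $G$ we have $N_s=N_t$. Off $G$, these two rays are independent given $X$. Hence
$$\mathbf Q_t(N_s=1)-\frac12=\frac{\mathbf W[1-e^{-X_t};G]}{4Z(t)}\ge\frac14\int_0^su(r)\,(H_0-H_1)(t-r)\,dr .$$
The function $\sqrt y\,(H_0-H_1)(y)$ is positive and increasing. So the right side is at least $c\sqrt{s/t}$ for $t\ge1$ and $s\le t/2$. Since $\|\cdot\|_s$ increases with $s$, the bound extends to $s\le t$ with a smaller $c$. $\square$

## 7. Applications

**Corollary 7 (Najnudel's weight, any spinning measure).** *Let $v=0$ and $a=\max(0,\operatorname{ess\,sup}\alpha)<\infty$. The penalization converges if and only if at least one of the following holds:*

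* *$\gamma\ge a$;*
* *$\mu(\alpha=a)>0$;*
* *$a=0$ and $\int\alpha^{-2}d\mu<\infty$.*

*Whether or not it converges, the law of $X$ converges in total variation on bounded time intervals.*

*Proof.* Here $\beta=a^2/2$ and $\Psi(\beta)=a$, so case (a) is $\gamma\ge a$. If $\gamma<a$, then $\kappa\equiv a$. For $a>0$, we have $E_+=\{\alpha=a\}$, and $E_0,E_-$ are empty. For $a=0$, we have $\eta\equiv0$ and $R\equiv0$. The criterion follows from Theorem A.

Since $\kappa$ is constant, the law of $X$ under $\mathbf Q^\nu$ does not depend on $\nu$. The last claim follows from Theorems B(1) and C. $\square$

The next corollary answers, for exponential weights, the question on occupation times raised in [6].

**Corollary 8 (occupation times).** *Let $\alpha=0$ and $\gamma=0$, and normalize $v$ so that $\operatorname{ess\,inf}v=0$. The penalization converges if and only if $\mu(v=0)>0$. The limit then has density*
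$$e^{-\int_0^sv(N_r)dr}\Big(e^{-\sqrt{2v(N_s)}\,X_s}+\frac{\int\sqrt{2v}\,d\mu}{\mu(v=0)}\,X_s\mathbf 1_{\{v(N_s)=0\}}\Big)$$
*on $\mathcal F_s$.*

*Proof.* The case $v=0$ a.e. is trivial. Otherwise $\delta=\int\sqrt{2v}\,d\mu>0$, the sets $E_\pm$ are empty, and $E_0=\{v=0\}$. Moreover $\sqrt t\,R(t)=\int_{\{v>0\}}e^{-vt}d\mu\to0$. Apply Theorem A and (1). $\square$

The following phenomenon cannot occur with finitely many rays. It resembles condensation in Kingman's model of selection and mutation [5].

**Corollary 9 (condensation).** *Let $E$ be a compact metric space, let $\mu$ have full support, and let $\alpha,v$ be continuous. Suppose that $\delta>0$ and that $b$ has a unique maximizer $m_*$. Let $\nu_*$ be the point mass at $m_*$.*

*Then $\mathbf Q_t\to\mathbf Q^{\nu_*}$ weakly, for locally uniform convergence of paths in the cone over $E$. If $\mu\{m_*\}=0$, this limit is not absolutely continuous with respect to $\mathbf W$ on any $\mathcal F_s$ with $s>0$.*

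*Proof.* By Theorem C and compactness, $\nu_t\to\nu_*$ weakly. Construct all the laws $\mathbf Q^{\nu_t}$ and $\mathbf Q^{\nu_*}$ with the same path before the escape, and the same three-dimensional Brownian motion after it. The final ray converges to $m_*$ in probability and $\kappa$ is continuous. So the paths converge locally uniformly in probability. Theorem C transfers this weak convergence to $\mathbf Q_t$.

By the proof of Lemma 2, the escape occurs before $s$ with probability $\delta U(s)$. If $\mu\{m_*\}=0$, the event $\{N_s=m_*\}$ therefore has probability $\delta U(s)>0$ under the limit, and probability $0$ under $\mathbf W$. $\square$

For example, take planar Walsh Brownian motion with uniform angles and the weight $\exp(\langle a,A_t\rangle+\gamma L_t)$, where $a\in\mathbb R^2\setminus\{0\}$. For $\gamma\ge|a|$, Theorem B(1) applies. For $\gamma<|a|$, there is no limit in the sense of [6], but there is a weak limit, which escapes exactly in the direction of $a$.

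**Example 10 (no weak limit).** Take $E=\{1,2,\dots\}$, $\mu\{n\}\propto e^{-n^2}$ and $\gamma=0$. Let $\alpha(n)=1$ for odd $n$ and $\alpha(n)=2$ for even $n$, and put
$$v(n)=\tfrac12\alpha(n)^2+(n!)^{-3}.$$
Both functions are bounded, and $\beta=0$, $\kappa\ge1$, $\delta>0$.

At time $t_n=(n!)^3$, consider the weights $\alpha(k)e^{-k^2+t_nb(k)}$. The weight of $k=n$ is at least $e^{-n^2-1}$. The rays $k<n$ have total weight $O(e^{-n^3})$, and the rays $k>n$ have total weight $O(e^{-(n+1)^2})$.

By Theorem C, $\mathbf Q_{t_n}$ is therefore asymptotic, on each $\mathcal F_s$, to the law that escapes along ray $n$. As in Corollary 9, the law of $X$ converges weakly along odd $n$ and along even $n$. Under the two limits, $X_r/r$ tends almost surely to $1$ and to $2$ respectively. So even the radial process has no weak limit.
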